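# Screened Pion Condensate in a Rotating Magnetized Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field ground state of charged pions in a neutral rotating cylinder with a parallel magnetic field, including both the electric and the magnetic back-reaction. The $\pi^-$ fill a core of finite radius, separated by an empty gap from a $\pi^+$ skin. Matching upper and lower bounds fix the energy, the fields and the threshold when the number $N$ of flux quanta is large, for any pion mass and up to relativistic rim velocities. In the regime studied by Liu and Zahed, the condensate exceeds their estimate by a factor of order $\ln N$.

## I. Introduction

Charged matter rotates in a magnetic field in pulsar magnetospheres [1], in Penning traps [2] and in off-central heavy-ion collisions [3]. In the first two settings the charges rearrange until the forces on a co-rotating particle balance, and this balance fixes their density.

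Liu and Zahed [4] proposed that the same two ingredients can make the pion vacuum condense. They considered a neutral cylinder of radius $R$ and angular velocity $\Omega$, threaded by $N=eB_0R^2/2$ flux quanta. They found the threshold $N\Omega=2m_0$, where $m_0=\sqrt{m^2+eB_0}$ and $m$ is the pion mass. Placing the $\pi^-$ in the innermost orbital of the lowest Landau level and the $\pi^+$ in the outermost one, they obtained

$$
n_{\rm LZ}=\frac{N\Omega-2m_0}{\alpha\ln N},\qquad
{\cal E}_{\rm LZ}=-\frac{(N\Omega-2m_0)^2}{2\alpha\ln N} \tag{1}
$$

for the number of pairs and the energy per unit length. Here $\alpha=e^2/4\pi$, and $\ln N$ comes from the Coulomb energy of the two rings.

Later work added the quark structure of the pion [5] and studied the effect of the wall on the spectrum [6]. A quartic self-interaction was found to favor a giant vortex when the field is fixed and neutrality is not imposed [7]. Bai and He [8] showed that off-diagonal long-range order is absent at nonzero temperature. Voskresensky [9] wrote down the coupled field equations and discussed the Meissner effect and the London moment. Bordag and Voskresensky [10] noted that the pion, electric and magnetic fields should be solved for together, but kept the electromagnetic field fixed. To our knowledge the self-consistent ground state has not been determined.

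In this letter we determine it for large $N$, at zero temperature and at tree level. We minimize over all three-dimensional field configurations, with no symmetry ansatz and no projection on a Landau level.

Several ingredients are known. The core profile is that of a rigidly rotating non-neutral plasma [1,2]. Screening by a pion condensate goes back to Migdal [11], and the role of the radial electric field in magnetovortical equilibrium was stressed in [12]. Our lower bound uses Bogomolny's identity [13], and obstacle problems of a similar kind arise for vortices in superconductors [14]. What is new is the proof that the pion field selects this profile, together with its radius, energy and threshold.

Section II gives the ground state and section III its consequences for heavy-ion collisions. We conclude in section IV. The proofs are in the Appendix.

## II. Pion condensation with back-reaction

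Consider a complex field $\Phi$ of charge $e>0$ in the cylinder $r<R$, with $\Phi=0$ on the wall. All fields are Lipschitz continuous and periodic in $z$ with period $L$, and $\langle f\rangle=L^{-1}\int d^3x\,f$. A solenoid with fixed current supplies the applied field $B_0\hat z$. We take $B_0,\Omega>0$ and $v=\Omega R<1$.

Let $\Pi=iD_t\Phi$ and ${\bf P}=-i\nabla-e{\bf A}$. The energy $H-\Omega J_z$ per unit length in the rotating frame is

$$
{\cal E}=\Big\langle w+\lambda|\Phi|^4+\tfrac12{\bf E}^2+\tfrac12({\bf B}-B_0\hat z)^2-\Omega r\,({\bf E}\times{\bf B})_\varphi\Big\rangle , \tag{2}
$$

$$
w=|\Pi|^2+|{\bf P}\Phi|^2+m^2|\Phi|^2-2\Omega r\,{\rm Re}(\Pi^*P_\varphi\Phi).
$$

The independent variables are $\Phi,\Pi,{\bf A},{\bf E}$, subject to Gauss's law and neutrality,

$$
\nabla\cdot{\bf E}=e\rho,\qquad \rho=2\,{\rm Re}(\Phi^*\Pi),\qquad \langle\rho\rangle=0 . \tag{3}
$$

The vacuum has ${\cal E}=0$. We denote the infimum of (2) by ${\cal E}_0$. For pions $\lambda\simeq m^2/2f_\pi^2\simeq1.1$ [7], well above $e^2\simeq0.09$.

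A single giant vortex cannot lower (2). Take $\Phi,\Pi\propto e^{il\varphi}$ with radial profiles, and axially symmetric fields $A_\varphi(r)$, $E_r(r)$. The pions carry angular momentum $\langle\rho(l-erA_\varphi)\rangle$. By (3), the electromagnetic field carries $\langle\rho\,erA_\varphi\rangle$. The total is $l\langle\rho\rangle=0$, so ${\cal E}\ge0$.

The true ground state is suggested by a balance of forces. A co-rotating pion has the rotating-frame energy

$$
M(r)=m_0\sqrt{1-\Omega^2r^2}.
$$

Define $\psi(r)$ through the radial Lorentz force on it, $\psi'=e(E_r+\Omega rB_z)$. The additive constant in $\psi$ is the charge chemical potential. Adding a $\pi^\pm$ costs $M\mp\psi$. Equilibrium therefore requires $|\psi|\le M$, with $\psi=\pm M$ wherever $\pi^\pm$ are present. Ampère's law for co-rotating charges gives $B_z=B_0-\Omega rE_r$.

To solve these conditions, let $t=r^2/R^2$ and

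$$
\mu(t)=\frac{M}{N\Omega}=\mu_0\sqrt{1-v^2t},\qquad c(t)=-\mu'(t),\qquad S=\mu(0)+\mu(1),
$$

with $\mu_0=m_0/N\Omega$. We parametrize the fields by a function $q(t)$,

$$
{\bf E}_*=-vB_0\frac{q}{\sqrt t}\,\hat r,\qquad
{\bf B}_*=B_0(1+v^2q)\,\hat z,\qquad
\psi=N\Omega\,u(t),\qquad u'=1+v^2q-\frac qt . \tag{4}
$$

For $S\ge1$ we set $q=0$. For $S<1$ we set

$$
q(t)=\frac{t\,[1-c(t)]}{1-v^2t}\quad(t\le x),\qquad q(t)=q(x)\equiv q_x\quad(t\ge x), \tag{5}
$$

where $x$ is the unique root in $(0,1)$ of

$$
(1+v^2q_x)(1-x)+q_x\ln x=\mu(x)+\mu(1). \tag{6}
$$

This describes three regions.

| Region | Range | Potential | Charge |
|---|---|---|---|
| core | $0\le t\le x$ | $\psi=-M$ | $\pi^-$, with density $(2\Omega B_0/e)\,q'(t)$ |
| gap | $x<t<1$ | $-M<\psi<M$ | none |
| skin | $t=1$ | $\psi=M$ | $\pi^+$, neutralizing the core |

The number of pairs and the energy per unit length are

$$
n=\frac{N\Omega}{\alpha}\,q_x,\qquad
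{\cal E}_*=-U\int_0^1q^2\Big(\frac1t-v^2\Big)dt,\qquad
U=\frac{(N\Omega)^2}{2\alpha}=\frac{\pi R^2v^2B_0^2}{2}. \tag{7}
$$

Our main result is that this is the ground state. Fix $v_0<1$ and $\Lambda\ge1$, and let $C$ denote constants that depend only on these two numbers. Put $\delta=\sqrt{\ln N/N}$. *For all $m\ge0$, $v\le v_0$, $e^2\le\lambda\le\Lambda e^2$, $N\ge100$ and all $L$,*

$$
-\frac{C}{\sqrt N}\ \le\ \frac{{\cal E}_0-{\cal E}_*}{U}\ \le\ C\delta . \tag{8}
$$

*Moreover, every state with ${\cal E}\le{\cal E}_0+\delta U$ satisfies*

$$
\big\langle|{\bf E}-{\bf E}_*|^2+|{\bf B}-{\bf B}_*|^2\big\rangle\le C\delta\,U . \tag{9}
$$

The pion number is determined as well. Let $\rho_\pm$ be the positive and negative parts of $\rho$. If $N\to\infty$ while $(\mu_0,v)$ tends to a point with $\mu_0>0$ and $S<1$, the same states obey

$$
\langle\rho_+\rangle=\langle\rho_-\rangle=n\,[1+O(\sqrt\delta)] . \tag{10}
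$$

Under the assumptions of (8), the vacuum is the only ground state for $S\ge1+C/\sqrt N$, while ${\cal E}_0<0$ for $S\le1-C\delta$. The threshold is thus $S=1$ to this accuracy, that is

$$
N\Omega_c=m_0\Big(1+\sqrt{1-\Omega_c^2R^2}\Big),\qquad
\Omega_c=\frac{2m_0N}{N^2+m_0^2R^2}\quad(N>m_0R). \tag{11}
$$

This reduces to the threshold of [4] for $N\gg m_0R$, and reaches the causal limit at $N=m_0R$.

There is also a criterion with no error term. For any $N$, any $v<1$ and any $\lambda\ge e^2$, the vacuum is the only ground state if

$$
N\Omega\le\sqrt{m^2+(1-\theta)eB_0}\;\Big(1+\sqrt{1-v^2/\theta}\Big)\quad\text{for some }\theta\in[v,1]. \tag{12}
$$

For $\theta=1$ this holds for every $\lambda\ge0$. In particular, no subluminal rotation condenses pions when $eB_0R\le2m$.

To compare with (1), let $N\to\infty$ at fixed $eB_0/m^2$ and fixed $N\Omega/m_0>2$. Then $v^2=O(1/N)$ and $q\to\min(t,x)$. The core has the uniform Goldreich–Julian density $2\Omega B_0/e$, and (6) and (7) become

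$$
1-x+x\ln x=\frac{2m_0}{N\Omega},\qquad
n=\frac{N\Omega-2m_0}{\alpha\,[1+\ln(1/x)]},\qquad
{\cal E}_*=-\frac{(N\Omega)^2}{4\alpha}\,x^2(1-2\ln x). \tag{13}
$$

Since $x$ does not depend on $N$, both the condensate and its binding energy exceed (1) by a factor of order $\ln N$. The $\pi^-$ avoid the Coulomb logarithm by spreading over a finite fraction of the cross section. At twice the threshold, $x\simeq0.187$, the core radius is $0.43R$, and $n/n_{\rm LZ}\simeq0.37\ln N$. Equation (13) also holds in the model that leads to (1), where $\lambda=0$ and ${\bf B}$ is frozen at $B_0\hat z$ (see the Appendix).

In this regime the magnetic back-reaction is small. By (4) and (9), the root mean square of ${\bf B}-B_0\hat z$ is at most $C(v^2+v\sqrt\delta)B_0$. The induced field $\alpha nB_0/m_0$ estimated in [4] would instead be of order $B_0$. That estimate computes the current from the canonical momentum $l/r$, whereas the current involves $l/r-eA_\varphi$.

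The magnetic back-reaction does matter at finite $v$. For $\mu_0\to0$ the core fills the cylinder, and

$$
B_*\to\frac{B_0}{1-\Omega^2r^2},\qquad
{\cal E}_*\to-\frac{\pi R^2B_0^2}{2}\Big[\frac1{v^2}\ln\frac1{1-v^2}-1\Big]. \tag{14}
$$

## III. The condensate in heavy-ion collisions

The freeze-out values used in [4] are $eB_0=m^2$ and $R\simeq10$ fm, so that $N=25$ and $mR=\sqrt{50}$. Here $\delta\simeq0.36$, and the large-$N$ formulas are only a qualitative guide. The criterion (12), however, applies as it stands. With $\theta=v$ it reads

$$
\frac{25}{\sqrt{50}}\,v\le\sqrt{2-v}\,\big(1+\sqrt{1-v}\big). \tag{15}
$$

This holds for all $v\le0.56$, that is, for $\Omega\le0.079\,m$. The range includes the measured vorticity $\Omega\simeq0.05\,m$ [3].

Unlike a linear stability analysis, (12) covers condensates of any amplitude and shape. It therefore also rules out a first-order transition in which the condensate expels the field to lower its own Landau energy. At these parameters, a condensate in the model (2) needs a further ingredient. One candidate is the non-equilibrium pion chemical potential invoked in [4], which we have not included.

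## IV. Conclusions

In a neutral cylinder, the pion condensate induced by rotation and a parallel magnetic field is controlled by screening. It consists of a co-rotating $\pi^-$ core, an empty gap and a $\pi^+$ skin. Its size follows from the single equation (6), and its threshold is (11). To leading order in $N$, neither depends on the quartic coupling in the range considered.

These statements concern gauge-invariant quantities at zero temperature, so they do not conflict with [8]. They hold at tree level, for point-like pions and in the absence of lighter charged particles. The arrangement of the vortices in the core and the inner structure of the skin affect the energy only within the error of (8), and we have not determined them.

## Appendix: Bounds on the energy in the rotating frame

We write $\ell=1/\sqrt{eB_0}$ and $\gamma=(1-\Omega^2r^2)^{-1/2}$. We will often use

$$
m_0\ell\ge1,\qquad R^2=2N\ell^2,\qquad v/\ell=N\Omega\sqrt{2/N}. \tag{A1}
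$$

**The profile.** Let $S<1$. The left side of (6) minus the right side is continuous in $x$. It tends to $1-S>0$ as $x\to0$ and equals $-2\mu(1)<0$ at $x=1$, so a root exists. Take any root and set $u(0)=-\mu(0)$. Then (4) and (5) give $u=-\mu$ on $[0,x]$, and (6) says that $u(1)=\mu(1)$.

On $[x,1]$ consider

$$
h=(u+\mu)'=1+v^2q_x-q_x/t-c(t).
$$

It satisfies $h(x)=0$ and $\int_x^1h\,dt=2\mu(1)>0$. The function $c$ is increasing and convex. If $q_x\le0$, then $h$ would be non-increasing, which is impossible. Hence $q_x>0$, $h$ is concave, and $h'(x)>0$. It follows that $u+\mu$ first increases and then possibly decreases, so it is positive on $(x,1]$.

Using $c'=v^2c/[2(1-v^2t)]$, we find

$$
h'(x)=\frac{1-c(x)(1+v^2x/2)}{x(1-v^2x)},\qquad
q'(t)=\frac{1-c(t)(1+v^2t/2)}{(1-v^2t)^2}\quad(t<x).
$$

The numerator of $q'$ decreases with $t$ and is positive at $t=x$. Thus $q'>0$ in the core. In the gap $u'$ increases from $c(x)>0$. Therefore $u-\mu$ is strictly increasing and is negative on $[0,1)$.

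The root is unique. A larger root would give a larger $q$ on $(x,1]$, hence a smaller $u'$ there, while $u(0)$ and $u(1)$ are fixed.

For $S\ge1$ we take $q=0$ and $u=t-\mu(0)/S$. Then $|u|\le\mu$ at both endpoints, and hence everywhere because $\mu$ is concave. In both cases

$$
|u|\le\mu,\quad 0\le q\le Ct,\quad 0\le q'\le C,\quad 0\le u'\le C,\quad \int_0^1u'dt\le2\mu_0 . \tag{A2}
$$

**An identity.** Let $\Delta{\bf E}={\bf E}-{\bf E}_*$ and $\Delta{\bf B}={\bf B}-{\bf B}_*$. Expand the electromagnetic part of (2) around (4), noting that

$$
B_*-B_0+\Omega rE_*=0,\qquad E_*+\Omega rB_*=\psi'/e .
$$

The only linear term is $\psi'\Delta E_r/e$. By (3), $\langle\psi'E_r\rangle/e=-\langle\psi\rho\rangle$. The terms that involve only the starred fields add up to $\frac12\langle(B_*-B_0)^2-E_*^2\rangle={\cal E}_*$. Hence, exactly,

$$
{\cal E}={\cal E}_*+\langle{\cal Q}\rangle+\big\langle w-\psi\rho+\lambda|\Phi|^4\big\rangle , \tag{A3}
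$$

$$
{\cal Q}=\tfrac12\Delta{\bf E}^2+\tfrac12\Delta{\bf B}^2-\Omega r(\Delta{\bf E}\times\Delta{\bf B})_\varphi .
$$

The form ${\cal Q}$ lies between $\frac12(1-v)(\Delta{\bf E}^2+\Delta{\bf B}^2)$ and $\Delta{\bf E}^2+\Delta{\bf B}^2$. The derivation uses only (3) and (4). So (A3) also holds, for any value of $S$, with $q=0$, ${\cal E}_*=0$ and $u=t+{\rm const}$.

**Lower bound.** For $\theta\in[v,1]$ we have $2\Omega r|\Pi||P_\varphi\Phi|\le\Omega^2r^2|\Pi|^2/\theta+\theta|P_\varphi\Phi|^2$. Thus

$$
w\ge(1-\Omega^2r^2/\theta)|\Pi|^2+(1-\theta)|{\bf P}_\perp\Phi|^2+m^2|\Phi|^2 .
$$

Since $[P_1,P_2]=ieB_z$, $\Phi$ vanishes on the wall, and $B_*\ge B_0$,

$$
\langle|{\bf P}_\perp\Phi|^2\rangle=\big\langle|(P_1+iP_2)\Phi|^2+eB_z|\Phi|^2\big\rangle\ge\big\langle e(B_0+\Delta B_z)|\Phi|^2\big\rangle .
$$

For $\lambda\ge e^2$, completing the square gives

$$
(1-\theta)e\,\Delta B_z|\Phi|^2+\lambda|\Phi|^4\ge-\tfrac14(1-v)\Delta{\bf B}^2 .
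$$

This step is not needed if $\theta=1$. The remaining terms in $|\Pi|^2$ and $|\Phi|^2$ are at least $2M_\theta|\Pi||\Phi|\ge M_\theta|\rho|$, where

$$
M_\theta^2=(1-v^2t/\theta)\,[m^2+(1-\theta)eB_0].
$$

Inserting these estimates in (A3) yields

$$
{\cal E}\ge{\cal E}_*+\tfrac14(1-v)\langle\Delta{\bf E}^2+\Delta{\bf B}^2\rangle+\langle M_\theta|\rho|-\psi\rho\rangle . \tag{A4}
$$

To prove (12), use (A4) with $q=0$ and $\psi=N\Omega t+{\rm const}$. Condition (12) says $N\Omega\le M_\theta(0)+M_\theta(R)$. As $M_\theta$ is concave in $t$, the constant can be chosen so that $|\psi|\le M_\theta$, and then ${\cal E}\ge0$. Equality forces ${\bf E}=0$ and ${\bf B}=B_0\hat z$. Since $w\ge(1-v)(|\Pi|^2+|{\bf P}\Phi|^2)$, it also forces $\Pi=\Phi=0$.

To prove the lower bound in (8), let $y=1/(m_0\ell)\le1$ and choose $\theta=\min(1,v/y)$. Then

$$
\frac{M_\theta^2}{M^2}=\frac{1-v^2t/\theta}{1-v^2t}\,(1-\theta y^2).
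$$

Each of the two factors lies in $[0,1]$ and is at least $1-vy/(1-v^2)$. Therefore

$$
M_\theta\ge(1-\epsilon)M,\qquad \epsilon=\min\Big(1,\frac{2vy}{1-v^2}\Big),\qquad \epsilon\mu_0\le\frac C{\sqrt N}, \tag{A5}
$$

where the last bound follows from (A1). The last term of (A4) is then at least

$$
(1-\epsilon)\langle M|\rho|-\psi\rho\rangle+\frac\epsilon e\big\langle\psi'(E_*+\Delta E_r)\big\rangle .
$$

By (A2),

$$
\frac{|\langle\psi'E_*\rangle|}e=2U\!\int_0^1\! qu'dt\le C\mu_0U,\qquad
\frac{\langle\psi'^2\rangle}{e^2}=2U\!\int_0^1\! tu'^2dt\le C\mu_0U .
$$

The term containing $\Delta E_r$ is thus at least $-\frac18(1-v)\langle\Delta{\bf E}^2\rangle-C\epsilon^2\mu_0U$. Altogether,

$$
{\cal E}\ge{\cal E}_*-\frac{CU}{\sqrt N}+\tfrac18(1-v)\langle\Delta{\bf E}^2+\Delta{\bf B}^2\rangle+(1-\epsilon)\langle M|\rho|-\psi\rho\rangle . \tag{A6}
$$

The last two terms are non-negative, which proves the lower bound.

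**Upper bound.** For $S\ge1$ the vacuum gives ${\cal E}_0\le0={\cal E}_*$. Let $S<1$. Then $\mu_0<1$, and (A1) gives $v>\sqrt{2/N}>\ell/R$.

We build a trial state from concentric rings. Let $K=\lfloor\sqrt{N/(2\ln N)}\rfloor\ge3$ and $d=R/2K$, so that $1/K\le C\delta$ and $d^2\ge\ell^2\ln N$. Divide the disc into cells $|r-r_j|\le d$, with $r_j=(2j+1)d$ and $j=0,\dots,K-1$. Cell $j$ begins at $t_j=(j/K)^2$.

Take ${\bf B}={\bf B}_*$ with an azimuthal vector potential, and leave cell $0$ empty. In cell $j\ge1$ set

$$
\Phi\propto\frac{g(s)}{\sqrt r}\,e^{il_j\varphi},\qquad \Pi=\sigma_jm_0\gamma\,\Phi,\qquad
g(s)=e^{-s^2/2\ell^2}-e^{-d^2/2\ell^2}, \tag{A7}
$$

with $s=r-r_j$. The sign is $\sigma_j=-1$ for $j\le K-2$ and $\sigma_{K-1}=+1$. The amplitudes are fixed by the numbers $n_j=\langle|\rho|\rangle_j$ in each cell,

$$
n_j=\frac{N\Omega}\alpha\,[q(t_j)-q(t_{j-1})]\quad(j\le K-2),\qquad n_{K-1}=\sum_{j=1}^{K-2}n_j .
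$$

The state is neutral and $\rho$ is radial. We take ${\bf E}$ to be the radial solution of Gauss's law, which vanishes on the wall. By (A2), $n_j\le C(N\Omega/\alpha)\,j/K^2$ for $j\le K-2$, and so

$$
\sum_jn_j\le C\frac{N\Omega}\alpha,\qquad \sum_j\frac{n_j}{r_j}\le C\frac{N\Omega}{\alpha R},\qquad
\langle|\Phi|^2\rangle_j\le\frac{n_j}{2m_0}\le\frac{\ell n_j}2 . \tag{A8}
$$

Finally, $l_j$ is the integer nearest to $F(r_j)$, where $F(r)=r(eA_\varphi+\sigma_jm_0\gamma\Omega r)$. We now bound the terms of (A3), splitting $w-\psi\rho$ into $w-M|\rho|$ and $M|\rho|-\psi\rho$.

*(i) Kinetic energy.* Let $k=(l_j-F)/r$, so that $P_\varphi\Phi=(k+\sigma_jm_0\gamma\Omega r)\Phi$. The terms of $w$ linear in $k$ cancel. Using $M|\rho|=2m_0^2|\Phi|^2$, we get

$$
w-M|\rho|=|\partial_r\Phi|^2+(k^2-\ell^{-2})|\Phi|^2 . \tag{A9}
$$

Since $m_0\Omega=\mu_0v^2/2\ell^2$,

$$
|F'|/r=\big|eB_*+\sigma_jm_0\Omega(2\gamma+\Omega^2r^2\gamma^3)\big|\le b\equiv(1+Cv^2)/\ell^2 .
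$$

Integrating from $r_j$ gives $|k|\le b|s|+(1+bs^2)/2r$, with $r\ge2r_j/3$ in the cell. For the radial derivative,

$$
\int|\partial_r(g/\sqrt r)|^2\,r\,dr=\int\Big(g'^2-\frac{g^2}{4r^2}\Big)dr\le\int g'^2dr .
$$

Compare $g$ with the full Gaussian $G=e^{-s^2/2\ell^2}$, which obeys $\int(G'^2+s^2G^2/\ell^4)=\ell^{-2}\int G^2$. We have $g\le G$ and $|g'|\le|G'|$. Because $e^{-d^2/2\ell^2}\le N^{-1/2}$, we also have $\int g^2\ge(1-\sqrt{8/N})\int G^2$. Hence

$$
\langle w-M|\rho|\rangle_j\le\frac C{\ell^2}\Big(v+\frac\ell{r_j}\Big)\langle|\Phi|^2\rangle_j . \tag{A10}
$$

By (A8) and (A1), the sum over $j$ is at most $C(v/\ell)N\Omega/\alpha\le CU/\sqrt N$.

*(ii) Quartic energy.* In cell $j$, $|\Phi|^2\le C\langle|\Phi|^2\rangle_j/(\ell r_j)$. Therefore

$$
\lambda\langle|\Phi|^4\rangle\le C\lambda\ell\sum_j\frac{n_j^2}{r_j}\le C\lambda\frac\ell R\Big(\frac{N\Omega}\alpha\Big)^2\le\frac{CU}{\sqrt N}.
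$$

*(iii) Displacement of the charge.* The negative charge lies at $t\le x+4/K$, where $\mu+u\le C/K$. The positive charge lies at $t\ge1-2/K$, where $\mu-u\le C/K$. Thus $\langle M|\rho|-\psi\rho\rangle\le CU/K$.

*(iv) Field energy.* Write $E_r=-vB_0\tilde q/\sqrt t$. In cell $j$ with $1\le j\le K-2$ we have $q(t_{j-1})\le\tilde q\le q(t_j)$. This gives $|q-\tilde q|\le Cj/K^2$ and $|\Delta{\bf E}|\le CvB_0/K$. The latter bound also holds in cell $0$, where $\tilde q=0$. The last cell has $|\Delta{\bf E}|\le CvB_0$ and covers at most a fraction $2/K$ of the area. As $\Delta{\bf B}=0$, we obtain $\langle{\cal Q}\rangle\le CU/K$.

The four estimates prove the upper bound in (8). Combining it with (A6) proves (9).

**Pion number.** In the limit stated before (10), $\epsilon\to0$ by (A5). The root $x$ converges to a point of $(0,1)$ by its uniqueness, and $n$ is of order $N\Omega/\alpha$. From (A6) and (8),

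$$
\big\langle(\mu-u)\rho_++(\mu+u)\rho_-\big\rangle=O(\delta n).
$$

Choose a fixed smooth cutoff $0\le\chi(t)\le1$ that equals $1$ near the core and $0$ near the wall. Then $\mu-u$ is bounded away from zero on the support of $\chi$, and so is $\mu+u$ on the support of $1-\chi$. Hence $\langle\chi\rho_+\rangle$ and $\langle(1-\chi)\rho_-\rangle$ are $O(\delta n)$.

In the gap $E_*=-en/2\pi r$. Gauss's law and (9) then give

$$
\langle\chi\rho\rangle=-\frac1e\langle E_r\,\partial_r\chi\rangle=-n\,[1+O(\sqrt\delta)] .
$$

These three estimates and neutrality prove (10).

**Threshold.** By (A5), $M_\theta(0)+M_\theta(R)\ge N\Omega(S-C/\sqrt N)$. So (12) holds for $S\ge1+C/\sqrt N$.

For the converse let $S<1$, and use (A3) with $q=0$, $u=t$ and ${\bf B}=B_0\hat z$. Put $\nu$ positive pions per unit length in the outer ring (A7). Put $\nu$ negative pions in cell $0$, with

$$
\Phi\propto e^{-r^2/4\ell^2}-e^{-d^2/\ell^2},\qquad \Pi=-m_0\gamma\Phi .
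$$

In cell $0$, (A9) holds with $|k|\le br/2$. The two-dimensional Gaussian $G=e^{-r^2/4\ell^2}$ obeys $\langle|\nabla G|^2+r^2G^2/4\ell^4\rangle=\ell^{-2}\langle G^2\rangle$. Its truncation lowers $\langle G^2\rangle$ by at most a fraction $4/N$. As in (A10), each of the two cells contributes at most $Cv\nu/\ell$ to $\langle w-M|\rho|\rangle$.

Next, $\langle M|\rho|-\psi\rho\rangle\le\nu N\Omega(S-1+C/K)$. The field and quartic energies are $O(\nu^2)$. Therefore

$$
{\cal E}\le\nu N\Omega\,(S-1+C\delta)+O(\nu^2),
$$

which is negative for small $\nu$ once $S<1-C\delta$.

**Frozen magnetic field.** If ${\bf B}$ is constrained to equal $B_0\hat z$, then $\langle|{\bf P}_\perp\Phi|^2\rangle\ge eB_0\langle|\Phi|^2\rangle$ directly. So (A4) and (A6) hold for every $\lambda\ge0$. Using this field in the trial state changes only step (iv), where $|\Delta{\bf B}|\le Cv^2B_0$ adds at most $Cv^2U$. Hence (8)–(10) hold for $0\le\lambda\le\Lambda e^2$ with $\delta$ replaced by $\delta+v^2$. This establishes (13) in the model behind (1).
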